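\documentclass[reqno,11pt]{amsart}
\usepackage[linktocpage]{hyperref}
\usepackage{amssymb,slashed,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The Number of Homogeneous Solutions in Minkowski Space]
{The Number of Homogeneous Solutions of the Linearized Field Equations in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Jret}{\mathfrak{J}^{\mathrm{ret}}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\Y}{\mathcal{Y}}
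\newcommand{\Sact}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\amp}{{\mathrm{a}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
The homogeneous linearized field equations of the causal action principle are studied in the
continuum limit for regularized Dirac seas. It is shown that every retarded jet, whatever its
momentum and its direction-dependent phase, can be corrected to a solution of arbitrary accuracy.
For small momenta and a wide range of amplitudes~$K$ and relative errors~$\zeta$, the number of
independent phases is found to be comparable
to~$(\ell_{\min}/\varepsilon)\,(\log K)^3/\log(K/\zeta)$. Thus Finster's
count~$\ell_{\min}/\varepsilon$ is sharp at fixed amplitude and accuracy, and it is exceeded as the
amplitude grows. The phases of exact solutions form a finite-dimensional space.
\end{abstract}

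\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
In a {\em{causal fermion system}}, spacetime and matter are encoded in a family of wave functions,
whose dynamics is governed by the {\em{causal action principle}} (see~\cite{cfs, intro}).
Small perturbations of a minimizer obey the {\em{linearized field equations}}~\cite{jet, linhyp}.
For regularized Dirac seas in Minkowski space, Finster~\cite{nonlocal} discovered that these equations
admit many more homogeneous fields than Maxwell's equations do. The aim of this paper is to
determine how many there are.

We begin with what is known. Two lengths enter: the regularization length~$\varepsilon$, and the
distance~$\ell_{\min} \gg \varepsilon$ above which the equations are evaluated on the light cone.
The main result of~\cite{nonlocal}, Theorem~10.1, starts from a plane wave which solves Maxwell's
equations and has momentum~$|q| \ll 1/\ell_{\min}$. This wave is coupled to the states whose
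momenta lie in a cone of opening angle~$\vartheta \geq \sqrt{\varepsilon/\ell_{\min}}$.
The theorem states that the resulting perturbation can be completed to a solution by a
non-propagating correction. Counting disjoint cones gives
\beq \label{Nold}
N \simeq \frac{\ell_{\min}}{\varepsilon}
\eeq
fields. This number is an input for the subsequent work on collapse~\cite{collapse, heating} and on
the Fock space dynamics~\cite{fockdynamics, nonabelian}. The restriction on~$\vartheta$ is needed for the
convergence of an expansion. To our knowledge, neither solutions of finer angular resolution
nor an upper bound for~$N$ have been obtained. A related approximation result of a local nature is~\cite[Theorem~3.10.5]{cfs},
where nonlocal potentials are used to satisfy the equations to every order in an expansion
at the tip of the light cone.

The setting of~\cite{nonlocal} can be described in a few lines. A {\em{retarded jet}}~$\bv$ of momentum~$q$
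gives a variation~$\scrP\bv$ of the kernel~$P$ of the fermionic projector. It also determines a
{\em{direction-dependent phase}} transformation~$\scrG \bv = \Lambda_\bv P$. In the continuum limit,
the field equations demand that~$\Tr(\slashed{\xi}\,(\scrP \bv-\scrG \bv)(\xi))$ vanish for all
lightlike~$\xi$ with~$|\xi^0| \gtrsim \ell_{\min}$. The error is measured in the $L^2$-norm
underlying the second variation of the action. We prove three results.

\begin{itemize}[leftmargin=2.5em]
\item[(A)] {\em{Every retarded jet can be corrected to a solution of arbitrary accuracy}} by adding a
non-propagating jet (Theorem~\ref{thmdense}). No condition is needed on the opening angle
or on~$q$, and no Maxwell equation is assumed.
\item[(B)] Let~$N(K,\zeta)$ be the number of independent phases which can be realized
with amplitude at most~$K$ and relative error at most~$\zeta$. Then
\beq \label{Nnew}
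N(K,\zeta) \;\asymp\; \frac{\ell_{\min}}{\varepsilon}\: \frac{(\log K)^3}{\log (K/\zeta)} \:,
\eeq
where~$\asymp$ denotes two-sided bounds with absolute constants (Theorem~\ref{thmmain}).
This holds for large~$K$ and small~$\zeta$, provided that~$R := \log(K/\zeta)/\log K$ is at most a
small power of~$K$ and a small multiple of~$\ell_{\min}/\varepsilon$. The second restriction is
necessary: once~$R$ exceeds a large multiple of~$\ell_{\min}/\varepsilon$, the number drops
to at most~$13$. The lower bound is proved for all~$q$, and the upper bounds in the
range~$|q| \ll 1/\ell_{\min}$ considered in~\cite{nonlocal}.
\item[(C)] {\em{The phases of exact solutions form a finite-dimensional space}}, and none of the non-zero
ones is supported in a proper cone (Theorem~\ref{thmrigid}).
\end{itemize}
For fixed~$K$ and~$\zeta$, formula~\eqref{Nnew} recovers~\eqref{Nold} and supplies the matching upper
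bound. For~$K=\ell_{\min}/\varepsilon$ and an error which is any fixed power
of~$\varepsilon/\ell_{\min}$, it gives the larger
number~$(\ell_{\min}/\varepsilon) \log^2(\ell_{\min}/\varepsilon)$. With no bound on the amplitude,
the number is infinite already at fixed~$\varepsilon$.

By~(C), arbitrary accuracy in~(A) cannot be improved to exactness. The same applies
to~\cite[Theorem~10.1]{nonlocal}. If that theorem is read as asserting an exact solution
in the space of retarded jets, it is incompatible with~(C). It has to be understood up to
the error terms of the expansion used in its proof, or in the limiting sense of~(A).

In place of the mass cone expansion of~\cite{nonlocal}, we use an exact formula which produces a jet
with prescribed values on the light cone. Its source is energy conservation for waves in momentum
space, an idea taken from~\cite[Section~9]{nonlocal}; we evaluate the energy on the mass shell itself.
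The formula is a relative of the Radon inversion formula and of the Lax--Phillips translation
representation~\cite{laxphillips}, and we use moment conditions as in~\cite{helgason}.
The lower bound in~\eqref{Nnew} also needs a holomorphic cutoff function. We obtain it by interpolation
at the squares, a device known from polynomials with a zero of high order at one~\cite{bek, erdelyi}.
The upper bound combines complex rotations with the two-constants theorem. Weighing amplitude
against accuracy is familiar from quantitative Runge approximation~\cite{ruland}.

The material is arranged as follows. Section~\ref{secprelim} recalls the equations, and
Section~\ref{seccount} contains the definition of~$N(K,\zeta)$ and the main theorem.
The inversion formula and~(A) are derived in Section~\ref{secinverse}.
Sections~\ref{seclower} and~\ref{secupper} are devoted to the two bounds in~\eqref{Nnew},
and Section~\ref{secrigid} to~(C). Open points are listed in Section~\ref{secoutlook}.
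Two appendices supply the tools from complex analysis.

\section{Preliminaries} \label{secprelim}
We write~$pn$ for the Minkowski inner product of signature~$(+,-,-,-)$, and we set~$e_0=(1,\vec{0})$,
$|q|=|q^0|+|\vec{q}\,|$ and~$\ell=\ell_{\min}$. The norm of~$L^2(S^2)$ is denoted by~$\|.\|$.
The restrictions to~$S^2$ of the complex polynomials of degree at most~$L$ form a space~$\Y_L$ of
dimension~$(L+1)^2$. The letters~$c$ and~$C$ stand for positive absolute constants, which may
change from line to line. The Laplace transform is written
as~$\tilde{u}(\tau)=\int_0^\infty u(s)\, e^{-\tau s}\,ds$.

\subsection{Retarded Jets and their Phases}
The vacuum consists of three regularized Dirac seas of masses~$m_\alpha>0$,
\[ P(\xi) = \sum_{\alpha=1}^3 \int \frac{d^4k}{(2\pi)^4}\: \hat{P}_\alpha(k)\, e^{ik\xi} \:,\qquad
\hat{P}_\alpha(k) = (\slashed{k}+m_\alpha)\, \delta(k^2-m_\alpha^2)\, \Theta(-k^0)\, e^{\varepsilon k^0} . \]
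We fix a momentum~$q \neq 0$. A jet~$\bv \in \Jret$ is given by smooth matrix-valued
functions~$g^{\beta\alpha}_\pm$ on the mass shells (they are called~$g_q$ and~$g_{-q}^*$
in~\cite[Definition~7.1]{nonlocal}). It varies the kernel by
\beq \label{Pv}
(\scrP \bv)(\xi) = \sum_{\alpha,\beta} \int \frac{d^4k}{(2\pi)^4} \bigg(
e^{\frac{i}{2} q\xi}\, \frac{g_+^{\beta\alpha}(k)\, \hat{P}_\alpha(k)}{(k+q)^2-m_\beta^2}
+ e^{-\frac{i}{2} q\xi}\, \frac{\hat{P}_\alpha(k)\, g_-^{\beta\alpha}(k)}{(k-q)^2-m_\beta^2} \bigg) e^{ik\xi} ,
\eeq
with retarded poles in the first term and advanced poles in the second.
As is implicit in~\cite{nonlocal}, the two fractions are understood to be~$e^{\varepsilon k^0}$ times
tempered distributions. We regard~$\Jret$ as a complex vector space.

Null vectors are normalized as~$n=(1,\vec{n})$ with~$\vec{n} \in S^2$. When~$k$ goes to infinity in
the direction~$-n$, the vector components of~$g^{\beta\alpha}_+(\slashed{k}+m_\alpha)$
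and~$(\slashed{k}+m_\alpha)\,g^{\beta\alpha}_-$ are required to
be~$-(k^0)^2\, \Phi_\pm^{\beta\alpha}(\vec{n})\, n + O(k^0)$ with smooth
functions~$\Phi_\pm^{\beta\alpha}$. We set
\[ \Phi_\pm = \frac{1}{3} \sum_{\alpha,\beta} \Phi_\pm^{\beta\alpha}\:,\qquad
\Phi_0 = \frac{\Phi_- -\Phi_+}{2\, qn} \:,\qquad \Phi_1 = -\frac{\Phi_+ + \Phi_-}{4} \:. \]
The causal compatibility conditions demand that~$\Phi_0$ be smooth and that the vector components
of the two numerators match at the poles. We call~$\Phi=(\Phi_0,\Phi_1)$ the {\em{profile}} of~$\bv$.

We parametrize the light cone by~$\xi=tn$ with~$t \in \R$ and put~$\tau=it$. Carrying out the
line integrals in~\cite[Definition~8.1]{nonlocal} gives~$\scrG \bv = \Lambda_\bv P$ with
\beq \label{Lambda}
\Lambda_\bv(\tau,\vec{n}) = \Phi_0(\vec{n})\, \cosh \frac{\tau\, qn}{2}
+ \Phi_1(\vec{n})\: \frac{\sinh (\tau\, qn/2)}{qn/2} \:.
\eeq
This function is odd in~$\xi$ if~$\Phi_0=0$, as is the case for the jets in~\cite[Theorem~10.1]{nonlocal}.

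\subsection{The Field Equations in the Continuum Limit}
The equations involve a jet only through its profile and the function
\[ f_\bv(\tau,\vec{n}) := -\frac{(2\pi)^4}{2}\: \Tr \big( \slashed{n}\, (\scrP \bv)(-i\tau n) \big) \:. \]
Let~$f_0(\tau)$ be the same expression with~$P$ in place of~$\scrP \bv$. By the support
property of the integrand in~\eqref{Pv}, the kernel~$\scrP \bv$ is holomorphic in the tube
where~$\im(p\xi)<\varepsilon p^0$ for all~$p \neq 0$ in the closed upper cone. Hence~$f_\bv$ is holomorphic
for~$\re \tau>-\varepsilon/2$, and a Taylor expansion at~$\xi=0$ shows that
\beq \label{taylor}
\partial_\tau^j f_\bv(0,.) \in \Y_{j+1} \qquad \text{for all~$j \geq 0$}\:.
\eeq

Let~$\eta$ be an even cutoff function with values in~$[0,1]$ which vanishes for~$|t| \leq \ell$ and
equals one for~$|t| \geq 2\ell$. We introduce the {\em{residual}} and a norm on the light cone by
\[ r_\bv := f_\bv - \Lambda_\bv f_0 \:,\qquad \|f\|_\eta^2 := \int_{-\infty}^\infty \eta(t)^2\, \|f(it,.)\|^2\, dt \:, \]
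and denote the corresponding Hilbert space by~$L^2_\eta$. Up to a positive factor, the second variation
in~\cite[Section~8.2]{nonlocal} is
\beq \label{d2S}
\delta^2 \Sact(\bv) = (c_1+c_2)\, \|r_\bv^{\mathrm{even}}\|_\eta^2 + (c_1-c_2)\, \|r_\bv^{\mathrm{odd}}\|_\eta^2 \:,
\eeq
where the parity refers to~$t$. The regularization parameters satisfy~$c_1>0$ and~$|c_2| \leq c_1$.
A jet solves the homogeneous linearized field equations exactly if and only if~$\delta^2 \Sact(\bv)=0$.
One always has~$\delta^2 \Sact(\bv) \leq 2c_1 \|r_\bv\|_\eta^2$, and the two sides are comparable
if~$|c_2|<c_1$. We measure all errors by~$\|r_\bv\|_\eta$.

\subsection{Jets without Poles}
It is convenient to use the momentum~$p=-k=(E,\vec{p}\,)$ on the upper shell of mass~$m$. We
write~$\rho=|\vec{p}\,|$, $\hat{p}=\vec{p}/\rho$ and~$s_\pm=E\pm\rho$, so that~$s_+s_-=m^2$.
For fixed~$p$, the variable~$s=pn \in [s_-,s_+]$ and an azimuth~$\varphi$ are coordinates
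for~$\vec{n}$, with
\beq \label{coord}
d\vec{n} = \frac{1}{\rho}\: ds\, d\varphi \:.
\eeq
The same formula holds for~$d\hat{p}$ at fixed~$E$ and~$\vec{n}$. Note that averaging over
circles of a fixed radius is a contraction on~$L^2(S^2)$.

A jet is {\em{pole-free}} if, after summing over~$\beta$, the vector components of the two fractions
in~\eqref{Pv} have the form~$-b_{\pm,\alpha}(p)\, \delta(k^2-m_\alpha^2)\, \Theta(-k^0)\, e^{\varepsilon k^0}$
with $\C^4$-valued functions~$b_{\pm,\alpha}$. In this case,
\beq \label{fb}
f_\bv = \sum_\pm e^{\pm \tau\, qn/2}\, f[b_\pm] \qquad \text{with} \qquad
f[b] := \sum_{\alpha} \int (b_\alpha n)\: e^{-\varepsilon E-\tau\, pn}\: \frac{d^3p}{E} \:.
\eeq
Let~$b'_\pm$ be smooth and compactly supported, let~$a_\pm \in C^\infty(S^2)$, and let~$\psi(E)$ be a smooth
function which vanishes for~$E \leq 2\max_\alpha m_\alpha$ and equals one for large~$E$. The choice
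\[ g^{\beta\alpha}_\pm = \delta^{\beta\alpha}\, \big( (k\pm q)^2-m_\alpha^2 \big)
\big( \psi(E)\, a_\pm(\hat{p}) - \slashed{b}'_{\pm,\alpha}/m_\alpha \big) \]
satisfies all the above conditions, because the numerators vanish at the poles and~$\Phi_\pm=\mp 2\,qn\, a_\pm$.
It defines a pole-free jet with
\beq \label{polefree}
b_\pm = b'_\pm + \psi\, a_\pm\, p \:,\qquad \Lambda_\bv = a_+\, e^{\tau\, qn/2} + a_-\, e^{-\tau\, qn/2} \:.
\eeq
If~$a_\pm=0$, we call this jet {\em{non-propagating}}.

The vacuum function is~$f_0=f[p]=\sum_\alpha f_0^\alpha$. Using~\eqref{coord}, integrating
over~$E \geq (s+m_\alpha^2/s)/2$ and then integrating by parts twice, we obtain
\beq \label{f0}
f_0^\alpha(\tau) = \frac{2\pi}{\varepsilon} \int_0^\infty s\, e^{-\gamma/s}\, e^{-(\tau+\varepsilon/2) s}\, ds
= \frac{2\pi}{\varepsilon}\: \frac{\tilde{\nu}(\tau+\varepsilon/2)}{(\tau+\varepsilon/2)^2} \:,
\eeq
where~$\gamma=\varepsilon m_\alpha^2/2$ and~$\nu(s)=\gamma^2 s^{-3} e^{-\gamma/s}$.
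The function~$\nu$ is a probability density on~$(0,\infty)$, and
\beq \label{nu}
\int_0^s \nu = \Big(1+\frac{\gamma}{s} \Big)\, e^{-\gamma/s} \:,\qquad \int_0^\infty s\, \nu(s)\, ds = \gamma \:.
\eeq

\section{Counting Homogeneous Solutions} \label{seccount}
In view of~(A), a finite count requires a bound on the size of the jets.
We compare the vector~$b$ with its vacuum value~$p$ and take the mean square over the sea.

\begin{Def} \label{defamp}
For a family~$b=(b_\alpha)$ of vector fields on the mass shells we set
\begin{gather*}
|b_\alpha|_p := \sup_{\vec{n} \in S^2} \frac{|b_\alpha(p)\, n|}{pn+\ell^{-1}} \:,\qquad
\|b_\alpha\|_E^2 := \int_{S^2} |b_\alpha|_p^2\: d\hat{p} \:, \\
\|b\|_\amp^2 := \varepsilon^3 \sum_\alpha \int |b_\alpha|_p^2\: e^{-\varepsilon E}\, d^3p \:.
\end{gather*}
The {\bf{amplitude}} of a pole-free jet and the size of a profile are
\[ \|\bv\|_\amp := \|b_+ + b_-\|_\amp + |q|\,\ell\: \|b_+ - b_-\|_\amp \:,\qquad
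|\Phi| := \|\Phi_0\| + \ell\, \|\Phi_1\| \:. \]
For all other jets we set~$\|\bv\|_\amp=\infty$.
\end{Def} \noindent
With this normalization, the field~$b=a(\hat{p})\,p$ satisfies~$\|b\|_\amp \leq C\|a\|$. The term~$\ell^{-1}$
leaves room for lower order contributions which are not parallel to~$p$. The two summands
of~$\|\bv\|_\amp$ correspond to those of~$|\Phi|$, since the jet~\eqref{polefree}
has~$\Phi_0=a_++a_-$ and~$\Phi_1=qn\,(a_+-a_-)/2$.
In the situation of~\cite[Theorem~10.1]{nonlocal}, where~$q^2=0$ and the generations are not mixed, all
jets have finite amplitude, because~$|kq| \geq m^2 |q^0|/(2E)$ on the shell.
Jets with poles will be included in Corollary~\ref{corpoles}.

\begin{Def} \label{defN}
We let~$N(K,\zeta)$ be the supremum of the dimensions of the subspaces~$U \subset \Jret$ in which
every non-zero jet~$\bv$ has a non-zero profile~$\Phi$ and satisfies
\beq \label{admissible}
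\|\bv\|_\amp \leq K\, |\Phi| \qquad \text{and} \qquad \|r_\bv\|_\eta \leq \zeta\, \|\Lambda_\bv f_0\|_\eta \:.
\eeq
\end{Def}

\begin{Thm} \label{thmmain}
There are absolute constants~$c_0, C_0>0$ with the following property. Assume
that~$\varepsilon \leq c_0\, \ell$ and~$m_\alpha \ell \leq 1$. Let~$K \geq C_0$ and~$0<\zeta \leq c_0$ be such that
\[ R := \frac{\log (K/\zeta)}{\log K} \leq K^{c_0} \:. \]
\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(i)}}] If~$R \leq c_0\, \ell/\varepsilon$, then for every~$q \neq 0$,
\[ N(K,\zeta) \geq c_0\: \frac{\ell}{\varepsilon}\: \frac{\log^2 K}{R} \:. \]
This many solutions exist already among the jets with~$\Phi_0=0$.
\item[{\rm{(ii)}}] If~$|q|\,\ell \leq c_0$, then
\[ N(K,\zeta) \leq C_0\, \max \Big( 1, \frac{\ell}{\varepsilon R} \Big) \log^2 K \:. \]
\item[{\rm{(iii)}}] If~$|q|\,\ell \leq c_0$ and~$R \geq C_0\, \ell/\varepsilon$, then~$N(K,\zeta) \leq 13$.
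\end{itemize}
\end{Thm} \noindent
For the rest of the paper we choose units in which~$\ell=1$.

\section{Prescribing a Jet on the Light Cone} \label{secinverse}
\subsection{An Inversion Formula}
We consider one shell of mass~$m>0$. Let~$a \in \Y_L$, and let~$u \in C^\infty(\R)$ be an integrable
function which vanishes on~$(-\infty,0]$ and has integral zero. We define a smooth vector field on the shell by
\beq \label{wdef}
w(p) := -\frac{1}{8\pi^2} \int_{S^2} \big( (pn)\, e_0 + p - E\, n \big)\, a(\vec{n})\, u(pn)\: d\vec{n} \:.
\eeq

\begin{Prp} \label{prpinverse} For~$\re \tau>0$ and every null vector~$n'=(1,\vec{n}')$,
\[ \lim_{T \rightarrow \infty} \int_{E \leq T} (w n')\: e^{-\tau\, pn'}\: \frac{d^3p}{E}
= a(\vec{n}')\: \frac{\tilde{u}(\tau)}{\tau^2} \:. \]
\end{Prp}
\begin{proof}
The vector~$X:=n+n'-(nn')\,e_0$ is orthogonal to both~$n$ and~$n'$. Therefore the vector
field~$X\, u(pn)\, e^{-\tau\, pn'}$ on~$\R^4$ is divergence-free. Gauss' theorem in the
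region~$\{p^2 \geq m^2,\, 0<E \leq T\}$ gives
\[ \int_{E \leq T} (pX)\, u(pn)\, e^{-\tau\, pn'}\, \frac{d^3p}{E}
= \int_{\rho^2 \leq T^2-m^2} (1+\vec{n} \cdot \vec{n}')\, u(pn)\, e^{-\tau\, pn'} \Big|_{p^0=T}\, d^3p \:. \]
We multiply by~$a(\vec{n})$ and integrate over~$\vec{n}$. Since~$pX$ is the inner product of~$n'$
with the bracket in~\eqref{wdef}, the left side becomes~$-8\pi^2$ times the integral in question.

On the right side we use the variables~$\sigma=T-\rho$, $s=pn$ and~$s'=pn'$. By~\eqref{coord},
$d^3p\, d\vec{n} = d\sigma\, ds'\, d\varphi'\, ds\, d\varphi$, where~$T-\sqrt{T^2-m^2} \leq \sigma \leq T$
and~$\sigma \leq s,s' \leq 2T-\sigma$. If these variables are fixed and~$T \rightarrow \infty$,
then~$\hat{p}$ and~$\vec{n}$ tend to~$\vec{n}'$. The integrand is dominated by a multiple
of~$|u(s)|\, e^{-s' \re \tau}$, which is integrable over~$\{0<\sigma<s'\}$. Hence the right side converges to
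\[ 8\pi^2\, a(\vec{n}') \int_0^\infty \frac{e^{-\tau \sigma}}{\tau} \int_\sigma^\infty u(s)\, ds\, d\sigma
= -8\pi^2\, a(\vec{n}')\: \frac{\tilde{u}(\tau)}{\tau^2} \:, \]
where we used that~$\int_\sigma^\infty u = -\int_0^\sigma u$.
\end{proof}

\begin{Lemma} \label{lemmaQ} For fixed~$E>m$,
\beq \label{wQ}
w = \frac{1}{\rho} \int_{s_-}^{s_+} Q(s)\, u(s)\, ds \:,
\eeq
where~$Q$ is a polynomial in~$s$ of degree at most~$L+1$ whose coefficients are vector-valued
functions of~$\hat{p}$. Moreover, $\|Q(s)\|_E \leq (1+s)\, \|a\|$ for~$s \in [s_-,s_+]$.
\end{Lemma}
\begin{proof}
By~\eqref{coord}, we can take for~$-8\pi^2 Q(s)$ the $\varphi$-integral
of~$((pn)\, e_0 + p - E n)\, a(\vec{n})$. This is a polynomial in~$\vec{n}$ of degree at most~$L+1$,
so its $\varphi$-integral is a polynomial of degree at most~$L+1$ in~$\hat{p} \cdot \vec{n}=(E-s)/\rho$.
Distinguishing the two signs of~$\hat{p} \cdot \vec{n}$, one sees that~$E\, |\vec{n}-\hat{p}|^2 \leq 4\, pn$.
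Consequently, $0 \leq E\, nn' = \frac{E}{2}\, |\vec{n}-\vec{n}'|^2 \leq 4\,(pn+pn')$, and thus
\[ |pn+pn'-E\, nn'| \leq 3\,(pn+pn') \leq 3\, (1+pn)(1+pn') \:. \]
It follows that~$|Q(s)|_p$ is at most~$1+s$ times the average of~$|a|$ over the circle~$pn=s$.
Taking the $L^2$-norm in~$\hat{p}$ finishes the proof.
\end{proof}

\subsection{Correcting an Arbitrary Jet}
\begin{Thm} \label{thmdense}
For every~$q \neq 0$, the functions~$f_\bv$ of the non-propagating jets are dense in~$L^2_\eta$.
Hence for every~$\bv \in \Jret$ with~$\|r_\bv\|_\eta<\infty$ there are non-propagating
jets~$\bv_j$ such that
\[ \|r_{\bv+\bv_j}\|_\eta \rightarrow 0 \qquad \text{and} \qquad \delta^2 \Sact(\bv+\bv_j) \rightarrow 0 \:. \]
\end{Thm} \noindent
The finiteness of~$\|r_\bv\|_\eta$ for all~$\bv \in \Jret$ is shown in the proof
of~\cite[Lemma~8.2]{nonlocal}.
\begin{proof}
Let~$a \in \Y_L$ and~$\phi \in C^\infty_0((0,\infty))$, and choose~$u=\phi^{(L+2)}$. For large~$E$, the
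interval~$[s_-,s_+]$ contains the support of~$\phi$, and then~\eqref{wQ} vanishes. Thus~$w$ has compact
support. We choose~$b_+=e^{\varepsilon E} w$ on the first shell and set all other components to zero.
By Proposition~\ref{prpinverse}, this non-propagating jet gives the function
\beq \label{family}
e^{\tau\, qn/2}\: a(\vec{n}) \int_0^\infty \phi^{(L)}(s)\, e^{-\tau s}\, ds \:.
\eeq
Suppose that~$f \in L^2_\eta$ is orthogonal to all functions~\eqref{family}. For fixed~$a$, consider
\[ F(t) := \eta(t)^2 \int_{S^2} \overline{f(it,\vec{n})}\; e^{it\, qn/2}\, a(\vec{n})\, d\vec{n} \;\in\; L^2(\R) \:. \]
The $L$-th distributional derivative of its Fourier transform vanishes on~$(0,\infty)$. Being
square integrable, the Fourier transform itself vanishes there. Thus~$F$ is the boundary value of a function in a Hardy
space. As it vanishes on~$[-1,1]$, it is zero. Since the polynomials~$a$ are dense
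in~$L^2(S^2)$, we get~$f=0$. The last claim follows from~$r_{\bv+\bv_j}=r_\bv+f_{\bv_j}$.
\end{proof}

\section{Construction of Solutions with Controlled Amplitude} \label{seclower}
In the following theorem, the parameter~$J$ trades angular resolution for accuracy,
whereas~$B$ improves both at the cost of a larger amplitude.

\begin{Thm} \label{thmconstruct}
Assume that~$m_\alpha \leq 1$, and let~$q \neq 0$ be arbitrary. Given positive integers~$B$ and~$J$
with~$J \varepsilon \leq 1/500$, set
\[ d := \big\lceil (J\varepsilon)^{-1/2} \big\rceil \qquad \text{and} \qquad L := Bd \:. \]
Then there is a linear mapping which assigns to~$a_+,a_- \in \Y_L$ a jet~$\bv$ of the form~\eqref{polefree} with
\begin{align*}
\|r_\bv\|_\eta &\leq \big( C e^{-J} \big)^B\, \|\Lambda_\bv f_0\|_\eta \:, \\
\|\bv\|_\amp &\leq C^B J^C\, \big( \|a_+ + a_-\| + |q|\, \|a_+-a_-\| \big) \:.
\end{align*}
\end{Thm}

We write~$\CC$ for any quantity of the form~$C^B J^C$, and we introduce the scales
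\[ \lambda := \frac{1}{eJd} \qquad \text{and} \qquad E_0 := \frac{16\,(L+1)}{\lambda} \:. \]
From~$d \leq 2\,(J\varepsilon)^{-1/2}$ one obtains
\beq \label{scales}
\lambda \geq 4\varepsilon\:,\qquad \varepsilon E_0 \leq CB \:,\qquad (L+1)\, \lambda \leq B \:.
\eeq
By~\eqref{taylor}, the function~$a f_0$ cannot be realized by a jet if~$a$ has high degree.
We therefore multiply it by a holomorphic function which is flat at the tip of the light cone.

\begin{Lemma} \label{lemmachi} There is a rational function~$\chi$ with the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(a)}}] $|1-\chi(it)| \leq \big( C\, (e|t|)^{-J} \big)^B$ for all real~$t$ with~$|t| \geq 1$.
\item[{\rm{(b)}}] The function~$\kappa(\tau):=\tau^2\, (\tau+\varepsilon/2)^{-2}\, \chi(\tau)$ vanishes at the origin
at least to order~$L+2$.
\item[{\rm{(c)}}] $\kappa=1+\tilde{h}$, where~$\int_0^\infty (1+s)\, e^{\lambda s/4}\, |h(s)|\, ds \leq \CC$.
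\end{itemize}
\end{Lemma} \noindent
This lemma is proved in Appendix~\ref{appchi}.

We fix a generation~$\alpha$ and put~$\mu(s):=\nu(s)\, e^{-\varepsilon s/2}$, extended by zero to a smooth function
on~$\R$. According to~\eqref{f0}, the function
\[ u := \frac{2\pi}{\varepsilon}\, (\mu+\mu*h) \qquad \text{satisfies} \qquad \tilde{u} = \tau^2\, \chi\, f_0^\alpha \:. \]
In particular, its integral vanishes.

\begin{Lemma} \label{lemmaw} For this~$u$ and any~$a \in \Y_L$, the vector field~\eqref{wdef} satisfies
\[ \|w\|_E \leq \CC\, \Big( 1+\frac{1}{\varepsilon \rho} \Big)\, e^{-\varepsilon E}\, \|a\| \:. \]
\end{Lemma}
\begin{proof} Let~$\|a\|=1$. By~\eqref{nu} we have~$\int (1+s)\,\nu \leq 2$. Hence Lemmas~\ref{lemmaQ}
and~\ref{lemmachi}~(c) give~$\|w\|_E \leq \CC/(\varepsilon \rho)$. If~$\rho \leq E_0$, this is the claim,
because then~$e^{\varepsilon E} \leq C^B$.

Now let~$\rho>E_0$. We split~$\mu=\mu_1+\mu_2$ into its restrictions to~$s \leq s_+-E_0$
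and~$s>s_+-E_0$, and we split~$u=u_1+u_2$ accordingly. For the second part,
\beq \label{est1}
\int_{s_-}^{s_+} \|Q\|_E\, |u_2|\, ds \leq \frac{\CC}{\varepsilon} \int_{s_+-E_0}^\infty (1+s)\, \mu(s)\, ds
\leq \frac{\CC}{\varepsilon}\: e^{-\varepsilon s_+/2} \:.
\eeq
The Laplace transform of~$u_1$ contains the factor~$\kappa$. Thus the moments of~$u_1$ vanish up to
order~$L+1$, so that
\[ \int_{s_-}^{s_+} Q\, u_1\, ds = -\int_0^{s_-} Q\, u_1\, ds - \int_{s_+}^\infty Q\, u_1\, ds \:. \]
To estimate~$Q$ in the last two integrals, we use the extremal property of the Chebyshev
polynomials~\cite{rivlin}: A polynomial of degree at most~$L+1$ which is bounded by one on an interval
of length~$2z$ is bounded at distance~$x$ from this interval by
\beq \label{cheb}
T_{L+1}(1+x/z) \leq \exp \big( (L+1) \sqrt{2x/z}\, \big) \:.
\eeq
Applying linear functionals, one sees that this also holds for polynomials with values in a normed space.

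On~$[s_-,s_-+1]$ we know that~$\|Q\|_E \leq 3$. Since~$s_- \leq 1/(2E_0)$, the relations~\eqref{cheb}
and~\eqref{scales} give~$\|Q\|_E \leq 3\, e^{\sqrt{B}}$ on~$[0,s_-]$. Using~\eqref{nu}
and~$\gamma/s_-=\varepsilon s_+/2$, we obtain
\beq \label{est2}
\int_0^{s_-} \|Q\|_E\, |u_1|\, ds \leq \frac{\CC}{\varepsilon} \int_0^{s_-} \nu
= \frac{\CC}{\varepsilon}\, \Big(1+\frac{\varepsilon s_+}{2} \Big)\, e^{-\varepsilon s_+/2} \:.
\eeq

For~$s>s_+$ we have~$u_1(s)=\frac{2\pi}{\varepsilon} \int \mu_1(s')\, h(x)\, ds'$, where~$x:=s-s'$
satisfies~$x \geq E_0$ and~$x \geq s-s_+$. We apply~\eqref{cheb} to the interval~$[s_-,s_+]$.
As~$\sqrt{2x/\rho} \leq 2x/E_0$, the result is
\[ \|Q(s)\|_E \leq (1+s_+)\, e^{\lambda x/8} \leq (1+s')(1+x)\, e^{\lambda x/8} \:. \]
Furthermore, $e^{-\varepsilon s'/2} \leq e^{-\varepsilon s_+/2}\, e^{\lambda x/8}$ by~\eqref{scales}.
Integrating over~$s'$ and~$x$ with the help of Lemma~\ref{lemmachi}~(c) yields
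\beq \label{est3}
\int_{s_+}^\infty \|Q\|_E\, |u_1|\, ds \leq \frac{\CC}{\varepsilon}\: e^{-\varepsilon s_+/2} \:.
\eeq
We add~\eqref{est1}, \eqref{est2} and~\eqref{est3}, divide by~$\rho$, and use that~$2E-1 \leq s_+ \leq 3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconstruct}]
Given~$a \in \Y_L$, we put~$b=e^{\varepsilon E} w$ on each shell. By Lemma~\ref{lemmaw}, the integral~$f[b]$
converges absolutely for~$\re \tau \geq 0$. Proposition~\ref{prpinverse} and continuity show
that~$f[b]=a \chi f_0$ there. In order to arrange the behavior at infinity, we choose a smooth function~$\psi$
with values in~$[0,1]$ which vanishes for~$E \leq \Omega$ and equals one for~$E \geq 2\Omega$, and we set
\[ b^\Omega := (1-\psi)\, b + \psi\, a(\hat{p})\, p \:. \]
Then~$\|b^\Omega_\alpha\|_E \leq \CC\, (1+1/(\varepsilon \rho))\, \|a\|$, and therefore
\[ \|b^\Omega\|_\amp^2 \leq \CC\, \|a\|^2\: \varepsilon^3 \int_0^\infty \Big( 1+\frac{1}{\varepsilon \rho} \Big)^2
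e^{-\varepsilon \rho}\, \rho^2\, d\rho \leq \CC\, \|a\|^2 \:. \]
Next, we write~\eqref{fb} in the coordinates~$(E,s,\varphi)$ and apply Plancherel's theorem in~$s$
for each~$E$. This gives
\[ \big\| f[b^\Omega-b] \big\|_\eta \leq C \sum_\alpha \int_\Omega^\infty (1+E)^{3/2}\, e^{-\varepsilon E}\,
\|b^\Omega_\alpha-b_\alpha\|_E\: dE \;\xrightarrow{\Omega \rightarrow \infty}\; 0 \:. \]

Applying this construction to~$a_+$ and~$a_-$ gives a jet of the form~\eqref{polefree}. The bound on its amplitude
follows by linearity. Its residual differs from~$(\chi-1)\, \Lambda_\bv f_0$ by a term which tends to zero
as~$\Omega \rightarrow \infty$. Since~$qn \neq 0$ almost everywhere, the quantity~$\|\Lambda_\bv f_0\|_\eta$ is a norm on the
finite-dimensional space of pairs~$(a_+,a_-)$. Hence for a single large~$\Omega$, this term is
at most~$e^{-JB}\, \|\Lambda_\bv f_0\|_\eta$ for all pairs. Lemma~\ref{lemmachi}~(a) completes the proof.
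\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm{(i)}}]
Let~$C \geq e$ be the constant in Theorem~\ref{thmconstruct}. We choose
\[ B = \Big\lfloor \frac{\log K}{2 \log C} \Big\rfloor \qquad \text{and} \qquad J = \lceil 8 R \log C \rceil \:. \]
If~$c_0$ is small and~$C_0$ is large, then~$J\varepsilon \leq 1/500$ and~$B \geq \log K/(4 \log C)$, and moreover
\[ C^B J^C \leq \frac{K}{6} \:,\qquad (Ce^{-J})^B \leq e^{-JB/2} \leq K^{-R} \leq \zeta \:. \]
We take~$a_+=-a_-=a$. Then~$\Phi_0=0$, $\Phi_1=qn\, a$ and~$\|\bv\|_\amp \leq K\, |q|\, \|a\|/3$.
Thus~\eqref{admissible} holds whenever~$\|qn\, a\| \geq |q|\, \|a\|/3$.

The quadratic form~$\|qn\, a\|^2/|q|^2$ on~$\Y_L$ has its eigenvalues in~$[0,1]$. By the addition theorem for
spherical harmonics, their mean is~$((q^0)^2+|\vec{q}\,|^2/3)/|q|^2 \geq 1/4$. Hence at least one seventh
of them are at least~$1/8$. The span of the corresponding eigenvectors has dimension
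at least~$(L+1)^2/7 \geq B^2/(7J\varepsilon)$, which gives the claim.
\end{proof}

\section{Upper Bounds for the Number of Solutions} \label{secupper}
Throughout this section we assume that~$\varepsilon, |q|, m_\alpha \leq 1$.
In order to treat jets with poles at the same time, we introduce a second measure of size. Let~$\mathcal{T}$
be the compact set of all~$\xi \in \C^4$ of Euclidean length at most~$20$ for
which~$\im(p\xi) \leq \varepsilon p^0/4$ on the closed upper cone. We define
\[ \|\bv\|_\infty := \varepsilon^3\, \max_{0 \leq j \leq 3}\, \sup_{\mathcal{T}} \big| \Tr( \gamma^j\, \scrP \bv) \big|
\qquad \text{and} \qquad [\bv] := \min \big( \|\bv\|_\amp,\: \varepsilon^{-2}\, \|\bv\|_\infty \big) \:. \]
Both are finite for every retarded jet. The components of a vector~$b$ are bounded by~$(1+2E)\,|b|_p$,
and the Schwarz inequality gives
\[ \varepsilon^3 \int (1+2E)\, |b_\alpha|_p\: e^{-3\varepsilon E/4}\: \frac{d^3p}{E} \leq C\, \|b\|_\amp \:. \]
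Expressing~$e^{\pm iq\xi/2}$ by cosine and sine, we conclude that
\beq \label{compare}
\|\bv\|_\infty \leq C\, \|\bv\|_\amp \qquad \text{and thus} \qquad \|\bv\|_\infty \leq C\, [\bv] \:.
\eeq

\subsection{Decay of the High Angular Modes}
Let~$\Pi$ be the orthogonal projection in~$L^2(S^2)$ to the orthogonal complement of~$\Y_L$, where~$L \geq 1$.

\begin{Prp} \label{prpdecay} If~$|\tau| \leq 6$ and~$x:=\re \tau>0$, then
\[ \varepsilon\, \|\Pi f_\bv(\tau,.)\| \leq \frac{C\, [\bv]}{x^3}\, \Big( 1+\frac{1}{L\sqrt{\varepsilon}} \Big)
\exp \bigg(\! -\frac{L}{10}\, \min \Big( 1, \frac{\sqrt{\varepsilon x}}{|\tau|} \Big) \bigg) \:. \]
\end{Prp}
\begin{proof} For a coordinate axis~$\vec{e}$ and a complex angle~$\varphi$, we denote the rotated null vector by
\[ n_\varphi = \big( 1,\; \vec{n} + (\cos \varphi-1)\, \vec{n}_\perp + \sin \varphi\; \vec{e} \times \vec{n} \big) \:, \]
where~$\vec{n}_\perp$ is the part of~$\vec{n}$ orthogonal to~$\vec{e}$. We first show that for every entire
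function~$F$ of~$\vec{n}$ and every~$\sigma>0$,
\beq \label{rot}
\|\Pi F\| \leq \sqrt{2}\: e^{-\sigma L/2}\, \max_{\vec{e},\, \pm} \|F(n_{\pm i\sigma})\| \:.
\eeq
The functions~$F(n_{\pm i\sigma})$ are~$e^{\pm \sigma \mathcal{J}_j} F$, where the~$\mathcal{J}_j$ are the angular momentum
operators, which commute with~$\Pi$. We may assume that~$\phi=\Pi F$ is a unit vector.
Then~$\|\mathcal{J}_j \phi\|^2 \geq L^2/3$ for some~$j$. Since~$\cosh(2\sigma \sqrt{z})$ is convex in~$z \geq 0$,
Jensen's inequality gives~$\langle \phi, \cosh(2\sigma \mathcal{J}_j)\, \phi \rangle \geq e^{\sigma L}/2$. This proves~\eqref{rot}.

We next estimate the two factors in the integrand of~\eqref{fb}. Let~$0<\sigma \leq 1$, $s=pn$
and~$\beta:=x/|\tau|^2$, so that~$x/36 \leq \beta \leq 1/x$. For~$p$ in the closed upper cone we
have~$|\vec{p} \times \vec{n}|^2 \leq 2Es$. Hence
\beq \label{phase}
\re \big( \tau\, p n_{\pm i\sigma} \big) \geq xs - x \sigma^2 E - |\tau| \sinh \sigma\, \sqrt{2Es}
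\geq \frac{xs}{2} - \frac{3 \sigma^2 E}{\beta} \:.
\eeq
Likewise, for the real angles~$\pm \sigma$ one has~$pn_{\pm \sigma} \leq 2\,(s+\sigma^2E)$. The
function~$T(\varphi)=b\,n_\varphi$ is a trigonometric polynomial of degree one, so that
\[ T(\pm i\sigma) = T(0) - \frac{\cosh \sigma-1}{1-\cos \sigma}\, \Big( \frac{T(\sigma)+T(-\sigma)}{2}-T(0) \Big)
\pm \frac{i \sinh \sigma}{\sin \sigma}\: \frac{T(\sigma)-T(-\sigma)}{2} \:. \]
All coefficients are bounded, and therefore
\beq \label{bn}
|b\, n_{\pm i\sigma}| \leq C\, |b|_p\, (1+s+\sigma^2 E) \:.
\eeq

If~$\sigma^2=\min(1,\varepsilon \beta/12)$, then~\eqref{phase} shows that~$-i\tau n_{\pm i\sigma} \in \mathcal{T}$.
Thus~\eqref{rot} gives the claim with~$\varepsilon^{-2} \|\bv\|_\infty$ in place of~$[\bv]$.

It remains to prove it with~$\|\bv\|_\amp$ in place of~$[\bv]$. By~\eqref{fb}, $f_\bv=\sum_\alpha \int \rho\, e^{-\varepsilon E} F_E\, dE$, where
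\[ F_E = \int_{S^2} \Big( \cosh \frac{\tau\, qn}{2}\: (b_++b_-)\,n + \sinh \frac{\tau\, qn}{2}\: (b_+-b_-)\,n \Big)\,
e^{-\tau\, pn}\, d\hat{p} \:. \]
We put~$\mathfrak{b}(E)=\|b_++b_-\|_E+|q|\, \|b_+-b_-\|_E$ and let the angle depend on the energy,
\[ \sigma^2 = \min \Big( 1,\: \frac{\beta}{12}\, \Big( \varepsilon+\frac{1}{E} \Big) \Big) \:. \]
Then~\eqref{phase} and~\eqref{bn} bound~$|b\, n_{\pm i\sigma}\, e^{-\tau\, pn_{\pm i\sigma}}|$
by~$C\, |b|_p\, x^{-1}\, e^{\varepsilon E/2}\, e^{-xs/4}$. The integral of~$e^{-xs/4}$ over~$\hat{p}$ or over~$\vec{n}$
is at most~$\min(4\pi, 8\pi/(x\rho)) \leq C/(x\,(1+E))$. By Schur's test and~\eqref{rot},
\[ \|\Pi F_E\| \leq \frac{C\, \mathfrak{b}(E)}{x^2\, (1+E)}\: e^{\varepsilon E/2}\, e^{-\sigma L/2} \:. \]
Since~$\rho^2\, dE\, d\hat{p} \leq d^3p$, the Schwarz inequality yields
\[ \|\Pi f_\bv\| \leq \frac{C\, \|\bv\|_\amp}{x^2\, \varepsilon^{3/2}} \bigg( \int_0^\infty \frac{e^{-\sigma L}}{(1+E)^2}\, dE \bigg)^{1/2} . \]
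Either~$\sigma=1$ or~$5\sigma \geq \sqrt{\varepsilon \beta}+\sqrt{\beta/E}$.
Using that~$\int_0^\infty E^{-2} e^{-z/\sqrt{E}}\, dE=2/z^2$, we find that the last integral is at most
\[ e^{-L} + \frac{50}{L^2 \beta}\: e^{-L \sqrt{\varepsilon \beta}/5}
\leq \frac{C}{L^2 x}\, \exp \Big(\! -\frac{L}{5}\, \min \big(1,\sqrt{\varepsilon \beta}\, \big) \Big) \:. \]
The claim follows because~$x \leq 6$.
\end{proof}

\subsection{Propagation of Smallness}
The field equations make the residual small on part of the imaginary axis. The next two lemmas, which are proved
in Appendix~\ref{apptwo}, carry this information into the complex plane. In both of them, $G$ is
a holomorphic function on~$\{\re \tau>-\varepsilon/2\}$ with values in~$L^2(S^2)$, and the assumed pointwise
bounds refer to~$|\tau| \leq 6$. We set
\[ I_G(x) := \Big( \int_3^4 \|G(x+it)\|^2\, dt \Big)^{1/2} . \]

\begin{Lemma} \label{lemmadisc} Let~$A \geq 0$. Assume that~$\int_2^5 \|G(it)\|^2\, dt \leq M_0^2$, and
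that~$(\re \tau)^3\, \|G(\tau)\|$ is at most~$M_1$ for~$\re \tau>0$ and at most~$M_1 e^{-A}$
for~$\re \tau \geq 1/2$. Then for~$0<x \leq 3/4$,
\[ I_G(x) \leq C\, M_0^{1-\omega}\, M_1^\omega\: e^{-cAx} \qquad \text{with} \qquad \omega=\frac{4}{\pi}\, \arctan x \:. \]
\end{Lemma}

\begin{Lemma} \label{lemmatip} Let~$A \geq 0$ and~$-\varepsilon/2<x_0$ with~$|x_0| \leq 1/16$. Assume
that~$\int_2^5 \|G(it)\|^2\, dt \leq M^2 e^{-2A}$, that~$(\re \tau)^3\, \|G(\tau)\| \leq M$ for~$\re \tau>0$,
and that~$\|G(\tau)\| \leq M$ for~$\re \tau \geq x_0$. Then
\[ \|G(\tau)\| \leq C M\, e^{-cA\, (\re \tau-x_0)} \qquad \text{if~$\re \tau \geq x_0$ and~$|\tau-x_0| \leq 1$}\:. \]
\end{Lemma}

\subsection{Proof of the Upper Bounds}
\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm{(ii)}} and~{\rm{(iii)}}]
Let~$U$ be a subspace as in Definition~\ref{defN}. Of the first inequality in~\eqref{admissible} we only use
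its consequence~$[\bv] \leq K\,|\Phi|$. Note that~$\zeta=K^{1-R}$ and~$R \leq K$.
From~\eqref{f0} and~\eqref{nu} we know that~$\varepsilon\, |f_0| \leq 6\pi\, |\tau+\varepsilon/2|^{-2}$
for~$\re \tau>-\varepsilon/2$, and that for small~$\varepsilon$,
\beq \label{f0size}
\varepsilon\, |f_0(\tau)| \asymp |\tau+\varepsilon/2|^{-2} \qquad \text{if~$|\tau| \leq 6$ and~$\re \tau \geq 0$}\:.
\eeq
Moreover, $|\Lambda_\bv(it,.)| \leq |\Phi_0|+|t|\,|\Phi_1|$. Hence every~$\bv \in U$ with~$|\Phi|=1$ satisfies
\beq \label{small}
\varepsilon^2 \int_2^5 \|r_\bv(it,.)\|^2\, dt \leq C \zeta^2 \:.
\eeq

In the first two steps we choose a number~$L$ and derive a contradiction from the assumption~$\dim U>2\,(L+1)^2$.
Under this assumption, there is~$\bv \in U$ with~$|\Phi|=1$ and~$\Phi_0,\Phi_1 \perp \Y_L$. We set
\[ F = \varepsilon\, \Pi f_\bv \:,\qquad F_0 = \varepsilon f_0\, \Pi \Lambda_\bv \:,\qquad G = F-F_0 = \varepsilon\, \Pi r_\bv \:. \]
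By~\eqref{Lambda},
\beq \label{linear}
\|\Pi \Lambda_\bv(\tau,.) - \Phi_0-\tau\, \Phi_1\| \leq C\, |q|^2\, |\tau|^2 \qquad \text{for~$|\tau| \leq 6$}\:.
\eeq
In particular, $\|F_0\| \leq C (\re \tau)^{-3}$ for~$\re \tau>0$. Below, $A_1$ and~$A_2$ are large absolute
constants. They are chosen before~$c_0$ and~$C_0$.

{\em{Step 1: a bound independent of~$R$.}}
Let~$L=\lceil A_1\, \varepsilon^{-1/2} \log K \rceil$ and~$x=1/\log K \leq 1/2$. The exponent in Lemma~\ref{lemmadisc}
then satisfies~$\omega \leq 2/3$ and~$K^\omega \leq C$. In view of Proposition~\ref{prpdecay} and~\eqref{small},
this lemma applies to~$G$ with~$(M_0,M_1,A)=(C\zeta,\, CK,\, 0)$, and to~$F$
with~$(M_0,M_1,A)=(C,\, CK,\, cA_1 \log K)$. We obtain
\[ I_{F_0}(x) \leq I_G(x)+I_F(x) \leq C\, \zeta^{1/3} + C\, e^{-cA_1} \:. \]
On the other hand, $\int_3^4 \|\Phi_0+(x+it)\, \Phi_1\|^2\, dt \geq c$. Thus~\eqref{f0size} and~\eqref{linear}
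give~$I_{F_0}(x) \geq c$ for small~$|q|$. This is a contradiction for large~$A_1$ and small~$\zeta$. Therefore,
$\dim U \leq C\, \varepsilon^{-1} \log^2 K$, which proves~(ii) if~$R \leq 8A_2$.

{\em{Step 2: the case~$R>8A_2$.}} We set
\[ y=\max \Big( \frac{A_2}{R},\, \varepsilon \Big) \leq \frac{1}{8} \qquad \text{and} \qquad
L = \big\lceil A_2\, \sqrt{y/\varepsilon}\, \log K \big\rceil \:. \]
Both~$1/y$ and~$1/(L\sqrt{\varepsilon})$ are at most~$K$. Proposition~\ref{prpdecay} shows
that~$\|G\| \leq CK^2 (\re \tau)^{-3}$, and also that
\[ \|F(y)\|+\|F(2y)\| \leq C K^{5-cA_2} \:. \]
Lemma~\ref{lemmatip}, applied with~$x_0=y/2$, $M=CK^5$ and~$A=R \log K$, gives the same bound
for~$\|G(y)\|+\|G(2y)\|$. On the other hand,
\[ \|\Phi_0+y\,\Phi_1\|+\|\Phi_0+2y\,\Phi_1\| \geq \max \Big( y\, \|\Phi_1\|,\, \frac{\|\Phi_0\|}{2} \Big) \geq \frac{y}{2} \:. \]
By~\eqref{f0size} and~\eqref{linear}, it follows that~$\|F_0(y)\|+\|F_0(2y)\| \geq c/y \geq c$.
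This is a contradiction for large~$A_2$ and~$K$. Hence~$\dim U \leq C\, (y/\varepsilon) \log^2 K$, and~(ii) is proved.

{\em{Step 3: the case~$R \geq C_0/\varepsilon$.}} Here~$1/\varepsilon \leq K$. Suppose that~$\dim U>13$.
Then there is~$\bv \in U$ with~$|\Phi|=1$, $\Phi_0 \perp \Y_1$ and~$\Phi_1 \perp \Y_2$. We now
take~$G=\varepsilon\, r_\bv$. If~$|\tau| \leq 6$ and~$\re \tau \geq -\varepsilon/8$, then~$-i\tau n \in \mathcal{T}$,
so that~$\|G\| \leq C K \varepsilon^{-2} \leq CK^3$ by~\eqref{compare}. Lemma~\ref{lemmatip}
with~$x_0=-\varepsilon/8$ and~$A=R \log K$ gives~$\|G\| \leq CK^{3-cC_0}$ for~$|\tau| \leq \varepsilon/16$.
By Cauchy's estimate,
\[ \|G(0)\|+\|G'(0)\| \leq CK^{4-cC_0} \:. \]
According to~\eqref{taylor}, $f_\bv(0,.)$ is orthogonal to~$\Phi_0$, and~$\partial_\tau f_\bv(0,.)$ is orthogonal to~$\Phi_1$. Thus
\[ \varepsilon f_0(0)\, \|\Phi_0\| \leq \|G(0)\| \:,\qquad
\varepsilon f_0(0)\, \|\Phi_1\| \leq \|G'(0)\| + \varepsilon\, |f_0'(0)|\, \|\Phi_0\| \:. \]
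Since~$\varepsilon f_0(0) \geq 1$ and~$\varepsilon\, |f_0'(0)| \leq C \varepsilon^{-3}$, we
get~$|\Phi| \leq CK^{7-cC_0}$. For large~$C_0$ this contradicts~$|\Phi|=1$.
\end{proof}

\begin{Corollary} \label{corpoles}
Replace~$\|\bv\|_\amp$ in Definition~\ref{defN} by~$\|\bv\|_\infty$, so that jets with poles are counted as well.
Then, with different constants~$c_0$ and~$C_0$, Theorem~\ref{thmmain} remains true for~$|q|\,\ell \leq c_0$
and~$K \geq \ell/\varepsilon$.
\end{Corollary}
\begin{proof} By~\eqref{compare}, the new number is at least~$N(K/C,\zeta)$. Conversely,
$\|\bv\|_\infty \leq K\,|\Phi|$ implies~$[\bv] \leq K^3\, |\Phi|$, so the previous proof applies with~$K^3$
in place of~$K$. These replacements change~$\log K$ and~$R$ only by bounded factors.
\end{proof}

\section{Rigidity of Exact Solutions} \label{secrigid}
The last theorem needs no assumptions on~$q$, on the masses or on the amplitude.

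\begin{Thm} \label{thmrigid}
The profiles of the jets~$\bv \in \Jret$ with~$\delta^2 \Sact(\bv)=0$ form a finite-dimensional space.
Such a profile is zero if it vanishes on a non-empty open subset of~$S^2$. If~$|c_2|<c_1$,
then~$\Phi_0 \in \Y_1$ and~$\Phi_1 \in \Y_2$.
\end{Thm}
\begin{proof} The residual is real analytic in~$t$. If~$|c_2|<c_1$, it vanishes for~$|t| \geq 2$ by~\eqref{d2S},
and hence identically. Thus~$\Lambda_\bv=f_\bv/f_0$ near~$\tau=0$, and~\eqref{taylor}
gives~$\Phi_0 \in \Y_1$ and~$\Phi_1 \in \Y_2$.

If~$|c_2|=c_1$, then either the even or the odd part of the residual vanishes identically, depending on the sign of~$c_2$.
For all~$j$ of this parity, it follows that
\[ \partial_\tau^j (\Lambda_\bv f_0)(0,.) = U_j(qn)\, \Phi_0 + V_j(qn)\, \Phi_1 \;\in\; \Y_{j+1} \:, \]
where the polynomials~$U_j$ and~$V_j$ do not depend on~$\bv$. We claim that one of the
determinants~$D=(U_iV_j-U_jV_i)(qn)$ is not identically zero on~$S^2$. Otherwise, fixing~$\vec{n}$, we would find a non-zero entire
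function~$\Lambda(\tau)$ of the form~\eqref{Lambda} for which~$\Lambda f_0$ is even or odd. Being holomorphic
for~$\re \tau>-\varepsilon/2$, this product would be entire. Then~$(\tau+\varepsilon/2)^2 f_0$ would be meromorphic
at~$-\varepsilon/2$. But by~\eqref{f0}, this function stays bounded as~$\tau \searrow -\varepsilon/2$, whereas its second
derivative diverges because~$\int s^2\, \nu=\infty$. This proves the claim.

By Cramer's rule, $D \Phi_0$ and~$D \Phi_1$ are polynomials whose degrees are bounded independently of~$\bv$.
Both assertions follow, since a non-zero polynomial on~$S^2$ has a nowhere dense zero set.
\end{proof}

The jet in~\cite[Theorem~10.1]{nonlocal} has a non-zero profile, which vanishes outside a spherical
cap. Adding a jet of zero profile does not change this. Hence the sum is not an exact solution, as was
stated in the introduction.

\section{Concluding Remarks and Outlook} \label{secoutlook}
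Two parameter ranges remain open. We have no upper bound for momenta~$|q| \gtrsim 1/\ell_{\min}$.
Nor do we have matching bounds if~$R>K^{c_0}$, that is, if the error is exponentially small in a power
of the amplitude. In this range, the factor~$J^C$ in Theorem~\ref{thmconstruct} is no longer negligible.

All our statements concern the quadratic form~\eqref{d2S}, which is the first level of the hierarchy
in~\cite[Section~5.3]{nonlocal}. The corrections constructed here are in general not small compared with
the jets they correct. Once such corrections are admitted, Theorems~\ref{thmdense} and~\ref{thmmain}~(i) show
that this first level does not single out lightlike momenta. It would be interesting to know
which of the solutions survive on the higher levels, and whether the wave equation for the potentials is enforced there.

\appendix
\section{A Holomorphic Cutoff Function} \label{appchi}
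\begin{proof}[Proof of Lemma~\ref{lemmachi}]
{\em{Construction.}} Lagrange extrapolation from the nodes~$1+j^2$, $j=0,\ldots,J$, to the origin has the
coefficients
\[ \beta_j=\prod_{i \neq j} \frac{1+i^2}{i^2-j^2}\:, \qquad \text{with} \qquad \sum_{j=0}^J \beta_j=1 \:. \]
We have~$\prod_{i \geq 1} (1+i^{-2})=\sinh(\pi)/\pi<4$ and, for~$j \geq 1$,
\[ \prod_{1 \leq i \leq J,\; i \neq j} \frac{i^2}{|i^2-j^2|} = \frac{2\, (J!)^2}{(J-j)!\,(J+j)!} \leq 2 \:. \]
Thus~$|\beta_0| \leq 4$ and~$|\beta_j| \leq 8/j^2$, so that~$\sum_j |\beta_j| \leq 18$. We define
\begin{gather*}
X_j := \Big( \frac{\tau}{\tau+\lambda} \Big)^{d\,(1+j^2)} ,\qquad \chi_0 := \sum_{j=0}^J \beta_j X_j \:,\qquad
\theta := 1-\big( 1+e\,(\tau+\varepsilon/2) \big)^{-J} , \\
\chi_1 := \chi_0\, \theta^6 \:,\qquad \chi := S(\chi_1) \qquad \text{with} \qquad
S(z) := \frac{(2B-1)!}{((B-1)!)^2} \int_0^z \big( y\,(1-y) \big)^{B-1}\, dy \:.
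\end{gather*}
The polynomial~$S$ is the Hermite interpolant with~$S(0)=0$ and~$S(1)=1$, and its prefactor is at most~$B\,4^B$.
On a disc of absolutely bounded radius, it satisfies
\beq \label{Sbound}
|S(z)| \leq C^B\, |z|^B \:,\qquad |1-S(z)| \leq C^B\, |1-z|^B \:,\qquad |S^{(i)}(z)| \leq C^B \quad (i \leq 3) \:.
\eeq
Since~$\chi_0=O(\tau^d)$ at the origin, we obtain~$\chi=O(\tau^L)$, which proves~(b).

{\em{Proof of}}~(a). Let~$\tau=it$ with~$|t| \geq 1$, and set~$z=d \log(1+\lambda/\tau)$.
Then~$\re z \geq 0$ and~$|z| \leq d\lambda/|t|=1/(eJ|t|)$. The number~$\chi_0(\tau)$ is the extrapolated
value at~$y=0$ of the function~$y \mapsto e^{-yz}$. The Hermite--Genocchi formula for the interpolation error gives
\[ |1-\chi_0| \leq \frac{|z|^{J+1}}{(J+1)!}\, \prod_{j=0}^J (1+j^2) \leq 4\, J!\; |z|^{J+1} \leq 4\, (e|t|)^{-J} \:. \]
Moreover, $|\chi_0| \leq 18$ and~$|1-\theta| \leq (e|t|)^{-J}$. Hence~$|1-\chi_1| \leq C\,(e|t|)^{-J}$, and~(a) follows
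from~\eqref{Sbound}.

{\em{Proof of}}~(c). As~$\theta(-\varepsilon/2)=0$, the only poles of the rational function~$\kappa$
are at~$-\lambda$ and~$-1/e-\varepsilon/2$. They are enclosed by the boundary~$\Gamma$ of the
set~$\{|\tau| \leq 2J,\: \re \tau \leq -\lambda/4\}$. Since~$\kappa(\infty)=1$, a partial fraction
decomposition shows that~$\kappa=1+\tilde{h}$ with
\beq \label{hdef}
h(s) = \frac{1}{2\pi i} \oint_\Gamma \kappa(\tau)\, e^{\tau s}\, d\tau \:.
\eeq
We estimate the derivatives of order~$i \leq 3$ on~$\Gamma$ in terms of~$\varrho:=\min(1,|\tau|)$.

The exponent~$k=d\,(1+j^2)$ satisfies~$k\lambda \leq J$. On the straight part of~$\Gamma$ we
have~$|\tau+\lambda| \geq |\tau|$, and on the circular part~$|X_j| \leq \exp(2k\lambda/|\tau|) \leq e$.
Thus~$|X_j| \leq e$ and~$|\tau+\lambda| \geq |\tau|/2$ on all of~$\Gamma$.
From~$X_j'=k\lambda\, X_j/(\tau\,(\tau+\lambda))$ we infer that
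\[ |\chi_0^{(i)}| \leq C J^i\, \varrho^{-2i} \:. \]
Next, $|1+e\,(\tau+\varepsilon/2)| \geq 1-1/(4J)$ both in the half plane~$\re \tau \geq -\lambda/4$ and on
the circle~$|\tau|=2J$. Hence~$|\theta^{(i)}| \leq CJ^i$ on these sets. On~$\Gamma$ we have~$|\tau| \geq \lambda/4 \geq \varepsilon$, and
integrating~$\theta'$ from~$-\varepsilon/2$ to the straight part of~$\Gamma$ shows that~$|\theta| \leq CJ\varrho$ on~$\Gamma$.
Together, these bounds give~$|\chi_1| \leq C$ and~$|\chi_1^{(i)}| \leq C J^C \varrho^{6-2i}$. By the chain rule
and~\eqref{Sbound},
\[ |\chi^{(i)}| \leq \CC\, \varrho^{6-2i} \:. \]
Finally, $|\tau+\varepsilon/2| \geq |\tau|/2$ on~$\Gamma$, so the $i$-th derivative of~$\tau^2/(\tau+\varepsilon/2)^2$
is at most~$C\varrho^{-i}$. We conclude that~$|\kappa^{(i)}| \leq \CC$ on~$\Gamma$ for~$i \leq 3$.

The contour has length at most~$CJ$. Estimating~\eqref{hdef} directly and after three integrations by parts,
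we obtain~$|h(s)| \leq \CC\, (1+s)^{-3}\, e^{-\lambda s/4}$. This implies~(c).
\end{proof}

\section{Two Applications of the Two-Constants Theorem} \label{apptwo}
Let~$H$ be a holomorphic function on a bounded domain with piecewise smooth boundary. Assume that it takes
values in a Hilbert space and is continuous up to the boundary. Then~$\log \|H\|$ is subharmonic.
Consequently, its value at an interior point is at most the average of its boundary values with respect to
harmonic measure (see~\cite[Section~4.3]{ransford}).

\begin{proof}[Proof of Lemma~\ref{lemmadisc}]
On the half disc~$\{|\tau-3i|<1,\: \re \tau>0\}$ we consider
\[ H(\tau) := \big( (\tau-2i)(\tau-4i) \big)^3\; G(\tau+i\,\cdot\,) \;\in\; L^2 \big([0,1] \times S^2 \big) \:. \]
The modulus of the prefactor is at most one on the diameter, equals~$8\, (\re \tau)^3$ on the arc, and is at least one
at~$3i+x$. Thus~$\|H\| \leq M_0$ on the diameter, $\|H\| \leq 8M_1$ on the arc,
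and~$\|H\| \leq 8M_1 e^{-A}$ on the part of the arc where~$\re \tau \geq 1/2$.
Seen from~$3i+x$, the arc has harmonic measure~$\omega$. By Hopf's lemma, the last-mentioned part has
harmonic measure at least~$cx$. Since~$I_G(x) \leq \|H(3i+x)\|$, the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmatip}]
We apply Lemma~\ref{lemmadisc} with~$M_0=Me^{-A}$ and~$M_1=M$ (and with zero for its parameter~$A$).
It gives~$I_G(x) \leq CMe^{-cA}$ for~$1/4 \leq x \leq 3/4$. By the mean value inequality,
$\|G\| \leq CMe^{-cA}$ on the disc of radius~$1/8$ around~$\tau_*=\frac{1}{2}+\frac{7}{2}\,i$.
Let~$\mathcal{D}$ be the half disc~$\{|z|<5,\: \re z>0\}$ with the closed disc of radius~$1/16$ around~$\tau_*$ removed.
The function~$H(z)=G(x_0+z)$ is bounded by~$M$ on~$\mathcal{D}$, and by~$CMe^{-cA}$ on the inner boundary circle.
The domain~$\mathcal{D}$ does not depend on any parameter. By Hopf's lemma, the harmonic measure of this
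circle is at least~$c \re z$ at all points~$z \in \mathcal{D}$ with~$|z| \leq 1$. This gives the claim.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bek}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os, \emph{Littlewood-type problems on~$[0,1]$},
Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem{linhyp}
C.~Dappiaggi and F.~Finster, \emph{Linearized fields for causal variational principles:
Existence theory and causal structure}, arXiv:1811.10587, Methods Appl. Anal. \textbf{27} (2020), 1--56.

\bibitem{fockdynamics}
C.~Dappiaggi, F.~Finster, N.~Kamran, and M.~Reintjes, \emph{Holographic mixing and Fock space dynamics
of causal fermion systems}, arXiv:2410.18045, Ann. Henri Poincar\'e \textbf{27} (2026), 1885--1969.

\bibitem{nonabelian}
\bysame, \emph{The Fock space dynamics of causal fermion systems: Non-abelian gauge fields},
arXiv:2607.08488 (2026).

\bibitem{erdelyi}
T.~Erd\'elyi, \emph{Coppersmith--Rivlin type inequalities and the order of vanishing of polynomials at~$1$},
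arXiv:1406.2560 (2014).

\bibitem{cfs}
F.~Finster, \emph{The Continuum Limit of Causal Fermion Systems}, arXiv:1605.04742,
Fundamental Theories of Physics, vol.~186, Springer, 2016.

\bibitem{nonlocal}
\bysame, \emph{Solving the linearized field equations of the causal action principle in Minkowski space},
arXiv:2304.00965 (2023).

\bibitem{intro}
F.~Finster, S.~Kindermann, and J.-H. Treude, \emph{Causal Fermion Systems: An Introduction to
Fundamental Structures, Methods and Applications}, Cambridge University Press, 2025.

\bibitem{jet}
F.~Finster and J.~Kleiner, \emph{A Hamiltonian formulation of causal variational principles},
arXiv:1612.07192, Calc. Var. Partial Differential Equations \textbf{56:73} (2017).

\bibitem{collapse}
F.~Finster, J.~Kleiner, and C.F. Paganini, \emph{Causal fermion systems as an effective collapse theory},
arXiv:2405.19254 (2024).

\bibitem{heating}
F.~Finster and C.F. Paganini, \emph{A collapse mechanism without heating}, arXiv:2511.06392 (2025).

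\bibitem{helgason}
S.~Helgason, \emph{The Radon Transform}, second ed., Birkh\"auser, 1999.

\bibitem{laxphillips}
P.D. Lax and R.S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.

\bibitem{ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{rivlin}
T.J. Rivlin, \emph{Chebyshev Polynomials}, second ed., Wiley, 1990.

\bibitem{ruland}
A.~R\"uland and M.~Salo, \emph{Quantitative Runge approximation and inverse problems},
Int. Math. Res. Not. (2019), no.~20, 6216--6234.

\end{thebibliography}

\end{document}
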